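\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigadd}[bigthm]{Addendum}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem*{Que}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\kk}{{\mathbf k}}
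\newcommand{\id}{{\mathrm{id}}}

\begin{document}

\title[Gauge groups and homomorphisms into simple AH algebras]
{Gauge groups, rationalization and homomorphisms into simple AH algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{simple AH algebra, gauge group, rational homotopy, ordered $K$-theory,
Chern class, Cuntz semigroup}
\subjclass[2020]{46L80, 46L35, 46L85, 55P62}

\begin{abstract}
We construct a simple unital AH algebra $A$ such that, for every $n\ge2$, some
injective, positive, unit-preserving homomorphism $K_0(C(S^{2n}))\to K_0(A)$ is
induced by no $*$-homomorphism. This answers a question of Hirshberg and
Phillips. More generally, for a family of simple AH algebras $A$ and every
connected finite complex $Z$, we determine up to multiples which maps on reduced
$K$-theory come from $*$-homomorphisms $C(Z)\to A\otimes\KK$. They are the maps
that preserve the filtration by cohomological degree. The obstruction comes from
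the rational homotopy groups of gauge groups over complex projective spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We use the rational homotopy theory of gauge groups to study homomorphisms from
commutative $C^*$-algebras into simple ones. The problem arises as follows. If
$V$ is a Hermitian vector bundle over a compact metric space, the sections of
$\End(V)$ form a homogeneous $C^*$-algebra $A_V$. A unital inductive limit of
finite direct sums of such algebras is a unital \emph{AH algebra}. Let $A$ be
one which is simple. A unital $*$-homomorphism $C(S^{2n})\to A$ induces a map on
$K_0$ that preserves the positive cone and the class of the unit. One would like
to know whether these two properties characterize the induced maps.

Under regularity hypotheses on $A$ there are general existence theorems of this
kind, such as those of Lin \cite{Lin} and Matui \cite{Mat}. For homogeneous
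targets there are further obstructions. Hirshberg and Phillips \cite{HP} recently
found one, used it to answer a question of Blackadar, and asked whether anything
like it can survive in a simple algebra.

\begin{Que}[Hirshberg--Phillips {\cite[Question 5.5]{HP}}]
Are there a simple unital AH algebra $A$, an integer $n\ge1$, and an injective
homomorphism of ordered groups $\alpha\colon K_0(C(S^{2n}))\to K_0(A)$ with
$\alpha[1]=[1_A]$, such that no unital homomorphism $C(S^{2n})\to A$ induces
$\alpha$?
\end{Que}

The difficulty is that a homomorphism from $C(S^{2n})$ into an inductive limit
need not come, even up to homotopy, from a homomorphism into a finite stage. It
supplies only approximately multiplicative maps into matrix algebras of unbounded
size, and these are far more flexible than homomorphisms
(see Remark \ref{rem:goodearl}).

Our first result answers the question affirmatively. Write $\beta_q$ for a
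generator of the reduced $K$-theory of $S^q$, and $\KK$ for the algebra of
compact operators.

\begin{bigthm}\label{thm:A}
There is a simple unital AH algebra $A$ with a unique tracial state which has the
following property. For every $n\ge2$ there is an injective positive homomorphism
$$
\alpha_n\colon K_0(C(S^{2n}))\to K_0(A),\qquad \alpha_n[1]=[1_A],
$$
that is not induced by a $*$-homomorphism. In fact, no $*$-homomorphism
$C(S^{2n})\to A\otimes\KK$ sends $\beta_{2n}$ to a nonzero multiple of
$\alpha_n(\beta_{2n})$.
\end{bigthm}

The failure persists if one asks for more of $\alpha_n$.

\begin{bigadd}\label{add:B}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] The map $\alpha_n$ of Theorem \ref{thm:A} is induced by a
unit-preserving morphism of Cuntz semigroups $\Cu(C(S^{2n}))\to\Cu(A)$.
\item[(b)] There are a simple unital AH algebra $A'$ of stable rank at most $n+2$
and a unit-preserving order embedding $K_0(C(S^{2n}))\to K_0(A')$ that is not
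induced by a unital $*$-homomorphism.
\end{enumerate}
\end{bigadd}

Theorem \ref{thm:A} follows from a description of all the maps on $K$-theory that
do occur. Let $X$ be a connected finite CW complex and let
$\kk=(k_1,k_2,\dots)$ be a sequence of positive integers. A construction of
Villadsen \cite{V2}, reviewed in Section \ref{sec:limits}, produces from these
data a simple unital AH algebra $A=A(X,\kk)$ with a unique tracial state $\tau$.
Put
$$
X_\infty=X\times\prod_{i\ge1}\CP^{k_i}.
$$
The group $\widetilde K_*(A)=\ker(\tau_*\colon K_0(A)\to\RR)\oplus K_1(A)$ is
identified with the reduced $K$-theory of $X_\infty$.

For a compact metric space $Z$ and $q\ge1$, let $F^qK^*(Z)$ consist of the
classes whose Chern character vanishes in all degrees less than $q$. Through the
identification just mentioned, we obtain subgroups $F^qK_*(A)$ of
$\widetilde K_*(A)$. A homomorphism is \emph{filtered} if it carries $F^q$ into
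$F^q$ for every $q\ge1$. We say that $\kk$ \emph{grows rapidly} if
$k_i/2^i\to\infty$.

\begin{bigthm}\label{thm:C}
Let $A=A(X,\kk)$, where $\kk$ grows rapidly.
\begin{enumerate}
\item[(a)] For every compact metric space $Z$ and every $*$-homomorphism
$\varphi\colon C(Z)\to A\otimes\KK$, the map $\varphi_*\colon K^*(Z)\to K_*(A)$
is filtered.
\item[(b)] Conversely, let $Z$ be a connected finite CW complex and let
$\alpha\colon\widetilde K^*(Z)\to K_*(A)$ be a filtered homomorphism of
$\ZZ/2$-graded groups. Then a positive multiple of $\alpha$ is induced by a
$*$-homomorphism $C(Z)\to A\otimes\KK$.
\end{enumerate}
\end{bigthm}

The new assertion is (a). Part (b) is a consequence of the work of Segal
\cite{Seg} and Dadarlat--N\'emethi \cite{DN} on connective $K$-theory, which also
gives the analogue of (a) when the target is $C(X)\otimes\KK$.

Exel and Loring \cite{EL} used homomorphisms from spheres to filter the
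$K$-theory of an arbitrary $C^*$-algebra. For a finite complex, their filtration
recovers rational cohomology, but it does not commute with inductive limits in
general. Theorem \ref{thm:C} computes it rationally for our simple algebras. For
$q\ge1$, let $\Sigma^q(A)\subset K_q(A)$ be the set of classes
$\varphi_*(\beta_q)$, where $\varphi$ runs over the $*$-homomorphisms
$C(S^q)\to A\otimes\KK$. This set is a subgroup, as one sees by taking direct sums
and reflecting the sphere.

\begin{bigcor}\label{cor:D}
Let $A=A(X,\kk)$, where $\kk$ grows rapidly. For every $q\ge1$ the Chern
character gives an isomorphism
$$
\Sigma^q(A)\otimes\QQ\,\,\cong\,\,\bigoplus_{j\ge0}\check H^{q+2j}(X_\infty;\QQ).
$$
If $X$ has only even-dimensional cells, then $\Sigma^{2n}(A)=F^{2n}K_0(A)$ for all
$n\ge1$. Moreover, every $*$-homomorphism from an algebra $A(X',\kk')$ to
$A\otimes\KK$ is filtered on $K$-theory.
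\end{bigcor}

The proof of Theorem \ref{thm:C}(a) rests on the idea of Klein, Schochet and
Smith \cite{KSS}. They show that the rational homotopy groups of the gauge group
of a bundle do not depend on the bundle, because the classifying space is
rationally a product of Eilenberg-Mac\,Lane spaces. We use the fact that the map
from these groups to $K$-theory \emph{does} depend on the bundle. Given a
homogeneous cohomology class of $Z$, their calculation provides a vector bundle
over $Z\times S^s\times\CP^D$ whose rank is independent of $D$ and whose
$K$-theory class we know explicitly. A homomorphism $\varphi$ carries this bundle
to a projection over $A\otimes C(S^s\times\CP^D)$. Unlike $\varphi$ itself, the
projection comes from a finite stage. If $\varphi_*$ lowered the filtration, then
for suitable $D$ the projection would have a nonzero Chern class above its rank.

Two other ingredients are borrowed. The use of Chern classes of twisted point
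evaluations to carry an obstruction through an inductive system is due to
Villadsen \cite{V1,V2}; see \cite{Toms} for a recent refinement, applied to
$K_1$-injectivity. The use of the order on $K_0(A\otimes C(T))$, for auxiliary
spaces $T$, is familiar from classification theory, for instance from \cite{DG}.

\begin{Rem}
We do not decide whether the phenomenon in the question can occur for $n=1$, or
for an algebra of stable rank one.
\end{Rem}

Section \ref{sec:conv} fixes notation. In Section \ref{sec:gauge} we construct
the test bundles from gauge groups, and in Section \ref{sec:prelim} we compute
the resulting obstruction in a homogeneous algebra. Section \ref{sec:limits}
shows that the obstruction passes to the limit. The main results are deduced in
Section \ref{sec:proofs}, except for Addendum \ref{add:B}(a), which is proved in
the appendix.

\section{Conventions}\label{sec:conv}

From now on $H^*$ denotes \v Cech cohomology with rational coefficients, and a
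subscript $\QQ$ on an abelian group denotes its tensor product with $\QQ$. We
omit from the notation the pullback of bundles and cohomology classes to a
product. The hyperplane bundle of a complex projective space is written $H$.

We identify $K^*(Z)$ with $K_*(C(Z))$ and read the index modulo $2$. A compact
metric space is an inverse limit of finite complexes \cite[th.\ X.10.1]{ES}, and
both $K$-theory and \v Cech cohomology take such inverse limits to direct limits.
Hence the Chern character $\ch\colon K^*(Z)_\QQ\to H^*(Z)$ is an isomorphism for
every compact metric space $Z$. If $Z$ is connected, then
$F^1K^*(Z)=\widetilde K^*(Z)$.

\subsection*{Chern classes}
Let $W$ be a finite complex and let $\xi\in K^0(W)_\QQ$. Write $\ch_j(\xi)$ for
the component of $\ch(\xi)$ in $H^{2j}(W)$. The total Chern class of $\xi$ is
\begin{equation}\label{eq:newton}
c(\xi)=\sum_{j\ge0}c_j(\xi)
=\exp\Bigl(\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\ch_j(\xi)\Bigr).
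\end{equation}
It takes sums to products. By Newton's identities it agrees with the usual
rational Chern class on vector bundles. In particular, if $\xi$ is the class of a
bundle of rank $e$, then $c_j(\xi)=0$ for $j>e$.

\subsection*{Products}
Let $B$ be a $C^*$-algebra. For $b\in K_s(B)$ we write $b\times\beta_s$ for the
image of $b$ under
$$
K_s(B)\cong K_0(B\otimes C_0(\RR^s))\to K_0(B\otimes C(S^s)).
$$
For $b\in K_0(B)$ and $\gamma\in K^0(T)$ we have the product
$b\times\gamma\in K_0(B\otimes C(T))$. Both operations are natural in $B$ and
extend to rational coefficients. When $B$ is commutative,
$\ch(b\times\gamma)=\ch(b)\ch(\gamma)$ and $\ch(b\times\beta_s)=\ch(b)\sigma$,
where $\sigma$ is a fixed generator of $H^s(S^s)$.

\subsection*{Homogeneous algebras}
Let $V$ be a bundle of positive rank over a finite complex $X$, and let $T$ be
another finite complex. A projection in $M_r(A_V\otimes C(T))$ has as its range a
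subbundle of $V^{\oplus r}$ over $X\times T$. Passing to the range gives the
Morita isomorphism
$$
K_*(A_V\otimes C(T))\cong K^*(X\times T).
$$
It respects the products above and takes the class of the unit to $[V]$. We use
it as an identification.

For a unital algebra $B$, we call an element of $K_0(B)_\QQ$ \emph{effective} if
it is the class of a projection in a matrix algebra over $B$. Homomorphisms take
effective elements to effective elements.

\section{Gauge groups and test bundles}\label{sec:gauge}

Let $E_0$ be a bundle of rank $d$ over a finite complex $W$, with classifying map
$h\colon W\to BU_d$. Write $F(W,BU_d)$ for the space of maps from $W$ to $BU_d$.
An element of $\pi_s(F(W,BU_d),h)$ determines a bundle $E$ of rank $d$ over
$W\times S^s$ that restricts to $E_0$ on $W\times\ast$. The Chern classes of $E$
have the form
$$
c_j(E)=c_j(E_0)+w_j(E)\,\sigma,\qquad w_j(E)\in H^{2j-s}(W).
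$$
By Gottlieb's theorem \cite{Got}, this homotopy group is $\pi_{s-1}$ of the gauge
group of $E_0$, that is, of the unitary group of $A_{E_0}$. The next statement is
thus the calculation of \cite{KSS} for a finite complex. We repeat the argument,
since we need to know the isomorphism and not just the groups.

\begin{Pro}[cf.\ \cite{KSS}]\label{pro:gauge}
For $s\ge2$, the classes $w_1,\dots,w_d$ define an isomorphism
$$
\pi_s(F(W,BU_d),h)\otimes\QQ\,\,\cong\,\,\bigoplus_{j=1}^dH^{2j-s}(W).
$$
\end{Pro}

\begin{proof}
We may treat the components of $W$ separately. The Chern classes define a map
$$
c\colon BU_d\to K=\prod_{j=1}^dK(\QQ,2j),
$$
which is a rationalization. By the theorem of Hilton, Mislin and Roitberg
\cite[th.\ II.3.11]{HMR}, composition with a rationalization of a nilpotent space
rationalizes each component of the space of maps from a finite complex. Therefore
$$
\pi_s(F(W,BU_d),h)\otimes\QQ\cong\pi_s(F(W,K),c\circ h).
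$$
We may take $K$ to be a topological abelian group. Subtracting $c\circ h$
identifies the right side with $\pi_s(F(W,K),0)$, which is
$\bigoplus_jH^{2j}(W\times S^s,W\times\ast)$, as in \cite{Thom}. The element
determined by $E$ goes to the sequence of classes $c_j(E)-c_j(E_0)=w_j(E)\sigma$.
\end{proof}

We apply this to one particular bundle. Fix $q\ge1$, and let $s\in\{2,3\}$ and
$d\ge2$ be determined by
\begin{equation}\label{eq:qsd}
q+s=2d.
\end{equation}
Thus $d=\lceil q/2\rceil+1$. For $D\ge1$ put $y=c_1(H)\in H^2(\CP^D)$, and let
$$
E_D=H\oplus\CC^{d-1}.
$$
This is a bundle of rank $d$ over $\CP^D$ with $c(E_D)=1+y$. Define
$\gamma_D\in K^0(\CP^D)_\QQ$ by
$$
\ch(\gamma_D)=\sum_{i=0}^D\frac{y^i}{(d+i-1)!}.
$$

\begin{Def}\label{def:theta}
For a unital $C^*$-algebra $B$ and $b\in K_q(B)_\QQ$, set
$$
\Theta_D(b)=[1_B]\times[E_D]+b\times\beta_s\times\gamma_D
\,\,\in\,\,K_0\bigl(B\otimes C(S^s\times\CP^D)\bigr)_\QQ .
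$$
\end{Def}

For a unital $*$-homomorphism $\varphi$, naturality of the products gives
\begin{equation}\label{eq:natural}
(\varphi\otimes\id)_*\Theta_D(b)=\Theta_D(\varphi_*b).
\end{equation}

\begin{Cor}\label{cor:test}
Let $Z$ be a finite complex and let $\zeta\in K^q(Z)_\QQ$ satisfy
$\ch(\zeta)\in H^q(Z)$. For every $D\ge1$ there is a nonzero integer $k$ such
that $\Theta_D(k\zeta)$ is effective.
\end{Cor}

\begin{proof}
Put $z=\ch(\zeta)$. Apply Proposition \ref{pro:gauge} to $W=Z\times\CP^D$ and
$E_0=E_D$. Since $q=2d-s$, there are an integer $\ell\ge1$ and a bundle $E$ of
rank $d$ over $Z\times S^s\times\CP^D$ with $w_d(E)=\ell z$ and $w_j(E)=0$ for
$j<d$. That is, $c(E)=1+y+\ell z\sigma$. The class $\eta=[E]-[E_D]$ has rank zero,
and
$$
c(\eta)=1+\frac{\ell z\sigma}{1+y}.
$$
Since $\sigma^2=0$, taking logarithms in \eqref{eq:newton} gives
$$
\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\ch_j(\eta)=\ell z\sigma\sum_{i=0}^D(-y)^i .
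$$
The term $z\sigma y^i$ has degree $2(d+i)$. Comparing degrees, we find
$$
\ch(\eta)=(-1)^{d-1}\ell\,z\sigma\ch(\gamma_D).
$$
So $[E]=\Theta_D(k\zeta)$ with $k=(-1)^{d-1}\ell$.
\end{proof}

\section{Preliminary results: homogeneous algebras}\label{sec:prelim}

Keep $q,s,d$ as in \eqref{eq:qsd}. We show that Corollary \ref{cor:test} fails
for a class whose Chern character begins in a positive degree below $q$, and that
a Chern class detects the failure.

\begin{Lem}\label{lem:sum}
Let $1\le m<d$ and $1\le N\le D$. The coefficient of $y^D$ in the power series
$$
(1+y)^N\sum_{i\ge0}\frac{(m+i-1)!}{(d+i-1)!}\,(-y)^i
$$
is nonzero.
\end{Lem}

\begin{proof}
Euler's beta integral gives
$$
\frac{(m+i-1)!}{(d+i-1)!}=\frac1{(d-m-1)!}\int_0^1t^{m+i-1}(1-t)^{d-m-1}\,dt .
$$
Also
$$
\sum_{j=0}^N\binom Nj(-t)^{D-j}=(-t)^{D-N}(1-t)^N .
$$
The coefficient in question is therefore
$$
\frac{(-1)^{D-N}}{(d-m-1)!}\int_0^1t^{m+D-N-1}(1-t)^{N+d-m-1}\,dt ,
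$$
and the integrand is positive on $(0,1)$.
\end{proof}

\begin{Pro}\label{pro:chern}
Let $V$ be a bundle of rank $N\ge1$ over a connected finite complex $X$, and put
$D=dN$. Let $b\in K_q(A_V)_\QQ=K^q(X)_\QQ$ be nonzero. Suppose that the lowest
nonzero component of $\ch(b)$ has degree $p$, where $1\le p<q$. Then
$$
\Theta_D(b)\in K^0(X\times S^s\times\CP^D)_\QQ
$$
has rank $D$, and $c_j(\Theta_D(b))\ne0$ for some $j>D$.
\end{Pro}

\begin{proof}
We have $\Theta_D(b)=[V\otimes E_D]+\eta$, where
$\eta=b\times\beta_s\times\gamma_D$ has rank zero. This gives the rank.

Let $u\in H^p(X)$ be the lowest component of $\ch(b)$. Since $p\equiv q\pmod2$,
we can write $p+s=2m$, and then $1\le m<d$. Every component of
$\ch(\eta)=\ch(b)\sigma\ch(\gamma_D)$ is a multiple of $\sigma$. So
\eqref{eq:newton} reduces to $c(\eta)=1+\lambda$, where
$$
\lambda=\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\ch_j(\eta).
$$
The part of $c(\Theta_D(b))$ that involves $\sigma$ is thus
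$c(V\otimes E_D)\,\lambda$.

Now use the K\"unneth decomposition, and sort terms by their degree in $H^*(X)$.
The class $\lambda$ has no terms of $X$-degree less than $p$. Its part of
$X$-degree $p$ is
$$
(-1)^{m-1}u\sigma\sum_{i=0}^D\frac{(m+i-1)!}{(d+i-1)!}\,(-y)^i .
$$
Since $X$ is connected, the part of $c(V\otimes E_D)$ of $X$-degree zero is
$c(E_D)^N=(1+y)^N$. By Lemma \ref{lem:sum}, the component of $c(\Theta_D(b))$ in
$$
H^p(X)\otimes H^s(S^s)\otimes H^{2D}(\CP^D)
$$
is a nonzero multiple of $u\sigma y^D$. Hence $c_{D+m}(\Theta_D(b))\ne0$.
\end{proof}

\section{Limits and Chern classes}\label{sec:limits}

We now define $A(X,\kk)$. The construction is a version of the one in \cite{V2}.

Let $X$ be a connected finite complex. Set $X_1=X$ and
$X_{i+1}=X_i\times\CP^{k_i}$, so that $X_\infty=\varprojlim X_i$. Let
$\pi_i\colon X_{i+1}\to X_i$ be the projection, and let $L_i$ be the hyperplane
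bundle of the last factor of $X_{i+1}$. Fix a dense sequence in $X_\infty$, and
let $x_i\in X_i$ be the image of its $i$th term. Every tail of the sequence is
dense, because $X_\infty$ has no isolated points. The choice of sequence plays no
further role, and we suppress it from the notation.

Let $V_1$ be the trivial line bundle over $X_1$, and put
$$
V_{i+1}=\pi_i^*V_i\oplus\bigl((V_i)_{x_i}\otimes L_i\bigr).
$$
Then $V_i$ has rank $N_i=2^{i-1}$ and has a trivial line bundle as a summand. Put
$A_i=A_{V_i}$, and define unital embeddings
$$
\iota_i\colon A_i\to A_{i+1},\qquad
\iota_i(a)=\pi_i^*a\oplus\bigl(a(x_i)\otimes1_{L_i}\bigr).
$$
Finally, let $A=A(X,\kk)=\varinjlim(A_i,\iota_i)$.

\begin{Lem}\label{lem:simple}
The algebra $A$ is simple and has a unique tracial state $\tau$. On
$K_0(A_i)=K^0(X_i)$ one has $\tau_*(\xi)=\rank(\xi)/N_i$.
\end{Lem}

\begin{proof}
Let $a\in A_i$ be nonzero. For some $j\ge i$, the section $a$ is nonzero at the
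image of $x_j$ in $X_i$. The image of $a$ in $A_j$ is then nonzero at $x_j$. So
its image in $A_{j+1}$ vanishes nowhere, and generates $A_{j+1}$ as an ideal.
Every nonzero closed ideal of $A$ contains a nonzero element of some $A_i$. Hence
$A$ is simple.

Let $\tr$ denote the normalized trace in each fibre. A tracial state of $A_i$ is
the integral of $\tr$ against a probability measure on $X_i$. This gives the
formula for $\tau_*$. Tracial states on $A$ exist by compactness. For
self-adjoint $a\in A_i$, the equation
$$
\tr\iota_i(a)=\tfrac12\bigl((\tr a)\circ\pi_i+\tr a(x_i)\bigr)
$$
shows that the oscillation of $\tr a$ is halved at each step. Hence all tracial
states of $A$ agree on $a$.
\end{proof}

\subsection*{The $K$-theory of the limit}
Let $T$ be a finite complex. By considering the ranges of projections, one sees
that the map $K^0(X_i\times T)\to K^0(X_{i+1}\times T)$ induced by
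$\iota_i\otimes\id$ is
\begin{equation}\label{eq:connect}
\xi\,\,\longmapsto\,\,\pi_i^*\xi+\bigl(\xi|_{\{x_i\}\times T}\bigr)\cdot[L_i].
\end{equation}
Taking $T$ to be a point or a circle, we find that $(\iota_i)_*=\pi_i^*$ on
$\widetilde K^*(X_i)$. Together with Lemma \ref{lem:simple}, this yields the
identification used in the introduction:
$$
\widetilde K_*(A)=\varinjlim\widetilde K^*(X_i)=\widetilde K^*(X_\infty).
$$
The projection $X_\infty\to X_i$ has a section. So $\widetilde K^*(X_i)$ is a
subgroup of $\widetilde K_*(A)$, and its intersection with $F^qK_*(A)$ is
$F^qK^*(X_i)$.

The trivial summand of $V_i$ makes $C(X_i)$ a corner of $A_i$. This inclusion
induces the identity of $K^*(X_i)$.

\subsection*{Chern classes above the rank}
The next proposition is Villadsen's argument, with a parameter space added.

\begin{Pro}\label{pro:persist}
Let $E$ be a bundle of rank $e\ge0$ over a finite complex $T$. Suppose that
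$k_j\ge eN_j$ for all $j\ge i$. Let
$$
\xi=[V_i\otimes E]+\eta\,\,\in\,\,K^0(X_i\times T)_\QQ,
$$
where $\eta$ restricts to zero on $\{x_i\}\times T$. If $c_a(\xi)\ne0$ for some
$a>eN_i$, then the image of $\xi$ in $K_0(A\otimes C(T))_\QQ$ is not effective.
\end{Pro}

\begin{proof}
Put $R=eN_i$, which is the rank of $\xi$. By \eqref{eq:connect}, the image of
$\xi$ at the next stage is
$$
\xi'=\pi_i^*\xi+N_i[E\otimes L_i]=[V_{i+1}\otimes E]+\pi_i^*\eta .
$$
Since $X_i$ is connected, $\pi_i^*\eta$ restricts to zero on $\{x_{i+1}\}\times T$.

Let $l=c_1(L_i)$. The ring $H^*(X_{i+1}\times T)$ is a free module over
$H^*(X_i\times T)$, with basis $1,l,\dots,l^{k_i}$. By the splitting principle,
$c(E\otimes L_i)^{N_i}$ is a monic polynomial of degree $R$ in $l$, with
coefficients in $H^*(T)$. Since $R\le k_i$, the coefficient of $l^R$ in
$$
c(\xi')=c(\xi)\,c(E\otimes L_i)^{N_i}
$$
is $c(\xi)$. Thus $c_{a+R}(\xi')\ne0$, and $a+R>2R=eN_{i+1}$. So $\xi'$ satisfies
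the hypotheses at stage $i+1$. By induction, the image of $\xi$ at every later
stage has a nonzero Chern class above its rank.

Suppose that the image of $\xi$ in the limit were effective. Every projection over
$A\otimes C(T)$ is equivalent to one from a finite stage. Also, rational
$K$-theory commutes with inductive limits. So at some stage $j$ the image of $\xi$
would be the class of a vector bundle over $X_j\times T$. Such a class has no
nonzero Chern class above its rank, a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We first combine the three preceding sections.

\begin{Thm}\label{thm:key}
Let $q,r\ge1$ and $d=\lceil q/2\rceil+1$. Let $A=A(X,\kk)$, where $k_j\ge rdN_j$
for all sufficiently large $j$. Let $Z$ be a compact metric space and let
$\varphi\colon C(Z)\to M_r(A)$ be a unital $*$-homomorphism. If
$\zeta\in K^q(Z)_\QQ$ satisfies $\ch(\zeta)\in H^q(Z)$, then
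$\varphi_*\zeta\in F^qK_*(A)_\QQ$.
\end{Thm}

\begin{proof}
The class $\ch(\zeta)$ is pulled back from a class of degree $q$ on a finite
complex $Z'$. After composing $\varphi$ with $C(Z')\to C(Z)$, we may assume that
$Z$ is a finite complex.

Put $b=\varphi_*\zeta$. The trace of $M_r(A)$, composed with $\varphi$, is given
by a measure on $Z$. If $q$ is even, then $\zeta$ has rank zero at every point, so
$\tau_*(b)=0$. Whatever the parity of $q$, it follows that
$b\in\widetilde K_*(A)_\QQ$.

Suppose that $b\notin F^qK_*(A)_\QQ$. Choose $i$ so large that
$b\in\widetilde K^*(X_i)_\QQ$ and $k_j\ge rdN_j$ for all $j\ge i$. The lowest
nonzero component of $\ch(b)\in H^*(X_i)$ has a degree $p$ with $1\le p<q$. Put
$$
N=rN_i,\qquad D=dN,\qquad T=S^s\times\CP^D,
$$
with $s$ as in \eqref{eq:qsd}. By Corollary \ref{cor:test}, there is an integer
$k\ne0$ for which $\Theta_D(k\zeta)$ is effective. By \eqref{eq:natural}, the
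element
$$
\Theta_D(kb)\in K_0(M_r(A)\otimes C(T))_\QQ=K_0(A\otimes C(T))_\QQ
$$
is also effective.

On the other hand, this element is the image of
$$
\xi=[V_i\otimes E_D^{\oplus r}]+kb\times\beta_s\times\gamma_D
\,\,\in\,\,K^0(X_i\times T)_\QQ .
$$
The class $\xi$ is $\Theta_D(kb)$ formed in the algebra
$M_r(A_i)=A_{V_i^{\oplus r}}$. By Proposition \ref{pro:chern}, it has a nonzero
Chern class above its rank $D=rdN_i$. The second summand of $\xi$ restricts to
zero on $\{x_i\}\times T$, because $b$ is a reduced class. Proposition
\ref{pro:persist}, with $E=E_D^{\oplus r}$ and $e=rd$, now shows that the image of
$\xi$ is not effective. This is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:C}(a)}]
The projection $\varphi(1)$ is equivalent to a projection in some $M_r(A)$.
Conjugating by a partial isometry does not change $\varphi_*$, so we may assume
that $\varphi$ takes values in $M_r(A)$. Choose $z_0\in Z$, and add to $\varphi$
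the homomorphism $f\mapsto f(z_0)(1-\varphi(1))$. This makes $\varphi$ unital and
does not change $\varphi_*$ on $F^1K^*(Z)$.

Let $\xi\in F^qK^*(Z)$. Rationally, $\xi$ is a finite sum of classes whose Chern
characters are homogeneous of degrees $q'\ge q$. Since $\kk$ grows rapidly,
Theorem \ref{thm:key} applies to each summand. So the image of $\varphi_*\xi$ in
$K_*(A)_\QQ$ lies in $F^qK_*(A)_\QQ$. Membership in $F^qK_*(A)$ is defined by the
trace and the Chern character, both of which factor through $K_*(A)_\QQ$. Hence
$\varphi_*\xi\in F^qK_*(A)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:A}}]
Take $X=S^2$ and $k_i=i\,2^i$, and let $A=A(X,\kk)$. By Lemma \ref{lem:simple},
$A$ is simple and has a unique tracial state. Let $b\in K_0(A)$ be the image of
$[H]-1\in K^0(S^2)=K_0(A_1)$. Then $\tau_*(b)=0$, and $\ch(b)$ is a nonzero class
of degree $2$. Define
$$
\alpha_n(a+k\beta_{2n})=a[1_A]+kb,\qquad a,k\in\ZZ .
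$$
This map is injective, because $\tau_*$ recovers $a$ and $b$ has infinite order.

A nonzero positive element $a+k\beta_{2n}$ has $a\ge1$. Its image under
$\alpha_n$ is the class of the bundle $H^{\otimes k}\oplus\CC^{a-1}$ over $S^2$.
So $\alpha_n$ is positive.

For $n\ge2$ we have $\beta_{2n}\in F^4K^*(S^{2n})$, whereas no nonzero multiple of
$b$ lies in $F^4K_*(A)$. Theorem \ref{thm:C}(a) completes the proof.
\end{proof}

\begin{Rem}\label{rem:goodearl}
The twisting by the bundles $L_i$ is essential. If one allows $k_i=0$ for all $i$
and takes $X=S^2$, then the limit has tracial rank zero. By Lin's existence
theorem \cite{Lin}, the maps $\alpha_n$ are then induced by unital embeddings.
This is so even though, for $n\ge2$, no homomorphism
$C(S^{2n})\to M_N(C(S^2))$ is nonzero on reduced $K$-theory.
\end{Rem}

\begin{proof}[{\bf Proof of Addendum \ref{add:B}(b)}]
Take $X=(S^2)^n$ and $k_i=(n+1)N_i$, and let $A'=A(X,\kk)$. Then
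$\dim X_i\le2(n+1)N_i$. By Nistor's theorem \cite{Nis}, the stable rank of $A_i$
is at most $\lceil\dim X_i/2N_i\rceil+1\le n+2$. This bound passes to the
inductive limit \cite[th.\ 5.1]{Rie}.

Let $H_1,\dots,H_n$ be the hyperplane bundles of the factors of $X$. Put
$b=\sum_j([H_j]-1)$, and define $\alpha(a+k\beta_{2n})=a[1_{A'}]+kb$. As before,
$\alpha$ is injective.

The element $a+k\beta_{2n}$ is positive exactly when either $a\ge n$, or $k=0$ and
$a\ge0$. Indeed, every class of rank at least $n$ on a $2n$-dimensional complex is
represented by a bundle, and $c_n(k\beta_{2n})\ne0$ for $k\ne0$. If $a\ge n$, then
$a+kb$ is the class of $\bigoplus_jH_j^{\otimes k}\oplus\CC^{a-n}$. So $\alpha$ is
positive.

Conversely, suppose that $a[1_{A'}]+kb$ is positive. Applying $\tau_*$ gives
$a\ge0$. If $k\ne0$, then
$$
c_n(a+kb)=k^n\prod_jc_1(H_j)\ne0 .
$$
If also $a<n$, this contradicts Proposition \ref{pro:persist}, applied with $i=1$,
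with $T$ a point and with $E=\CC^a$. Thus $\alpha$ is an order embedding.

Finally, Theorem \ref{thm:key} applies with $q=2n$, $d=n+1$ and $r=1$. Since
$\ch_1(b)\ne0$ and $n\ge2$, no unital $*$-homomorphism sends $\beta_{2n}$ to $b$.
\end{proof}

For the converse half of Theorem \ref{thm:C} we recall the relation between
homomorphisms and connective $K$-theory. Let $bu\to KU$ be the connective cover of
the complex $K$-theory spectrum. Braces denote stable homotopy classes of maps.

\begin{Pro}[Segal \cite{Seg}, Dadarlat--N\'emethi \cite{DN}; see also \cite{DM}]
\label{pro:segal}
Let $W$ and $Z$ be connected finite based CW complexes. Consider homotopy classes
of $*$-homomorphisms
$$
C_0(Z\setminus\ast)\to M_m(C_0(W\setminus\ast)).
$$
Their direct limit over $m$ is a group under direct sum, naturally isomorphic to
$\{W,bu\wedge Z\}$. The map $\widetilde K^*(Z)\to\widetilde K^*(W)$ induced by such
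a homomorphism is the one obtained from the corresponding map $W\to bu\wedge Z$
and the multiplication $bu\wedge KU\to KU$.
\end{Pro}

\begin{proof}[{\bf Proof of Theorem \ref{thm:C}(b)}]
The group $\widetilde K^*(Z)=F^1K^*(Z)$ is finitely generated. So $\alpha$ is a
filtered map into $\widetilde K^*(X_i)$ for some $i$. Rationally, $bu$ is the wedge
of the spectra $\Sigma^{2j}H\QQ$ for $j\ge0$. Hence
$$
\{X_i,bu\wedge Z\}\otimes\QQ\,\,\cong\,\,
\bigoplus_{q\ge1}\bigoplus_{j\ge0}\Hom\bigl(H^q(Z),H^{q+2j}(X_i)\bigr).
$$
Under the Chern character, the right side is the space of all filtered, graded
maps $\widetilde K^*(Z)_\QQ\to\widetilde K^*(X_i)_\QQ$. By Proposition
\ref{pro:segal} and unitization, there are an integer $\ell\ge1$ and a
$*$-homomorphism $\psi\colon C(Z)\to M_m(C(X_i))$ such that $\psi_*-\ell\alpha$
takes values in the finite torsion subgroup of $\widetilde K^*(X_i)$. A direct sum
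of suitably many copies of $\psi$ then induces a positive multiple of $\alpha$
exactly. It remains to compose with the corner inclusion $C(X_i)\subset A$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:D}}]
Apply Theorem \ref{thm:C} with $Z=S^q$. Part (a) gives
$\Sigma^q(A)\subset F^qK_q(A)$. Part (b) shows that every element of $F^qK_q(A)$
has a positive multiple in $\Sigma^q(A)$. This proves the first assertion.

Suppose that $X$, and hence each $X_i$, has only even-dimensional cells. Let
$b\in F^{2n}K^0(X_i)$. The Chern character is injective on the $K$-theory of the
$(2n-2)$-skeleton of $X_i$, so $b$ vanishes on that skeleton. Thus $b$ is pulled
back from the quotient $Q$ of $X_i$ by the skeleton. Since $Q$ is
$(2n-1)$-connected, the map $\{Q,bu\wedge S^{2n}\}\to\widetilde K^0(Q)$ is onto.
Proposition \ref{pro:segal} gives $b\in\Sigma^{2n}(A)$.

For the last assertion, each element of $F^qK_*(A(X',\kk'))$ comes from
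$F^qK^*(X_i')$ for some $i$. Restrict the given homomorphism to the subalgebra
$C(X_i')$ and apply Theorem \ref{thm:C}(a).
\end{proof}

\section{Appendix: on the Cuntz semigroup}

Here we prove Addendum \ref{add:B}(a). A \emph{morphism} of Cuntz semigroups
preserves zero, addition, order, suprema of increasing sequences and the way-below
relation $\ll$. Every $*$-homomorphism induces one \cite{CEI}.

Let $M$ be a sphere of positive dimension. An element $a\in\Cu(C(M))$ has a lower
semicontinuous rank function $M\to\{0,1,\dots,\infty\}$. The rank function is
additive and monotone in $a$, and it commutes with suprema of increasing
sequences. We call $a$ a \emph{bundle} if it is the class of a projection. This
happens exactly when its rank function is constant and finite. Every bundle
satisfies $a\ll a$, and the order between bundles is that of being a direct
summand. If a sum of two lower semicontinuous functions is constant and finite,
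then both are continuous. So $a+a'$ is a bundle only when $a$ and $a'$ are.

We use the following part of Robert's computation for surfaces.

\begin{Pro}[Robert \cite{Rob}]\label{pro:robert}
If $a,a'\in\Cu(C(S^2))$ are not both bundles, then $a\le a'$ if and only if
$\rank a\le\rank a'$ at every point.
\end{Pro}

\begin{proof}[{\bf Proof of Addendum \ref{add:B}(a)}]
Choose a continuous surjection $g\colon S^2\to S^{2n}$, using a space-filling
curve. Define
$$
\Phi\colon\Cu(C(S^{2n}))\to\Cu(C(S^2))
$$
as follows. If $a$ is zero or is not a bundle, put $\Phi(a)=g^*a$. If $a$ is a
nonzero bundle with $K$-theory class $e+k\beta_{2n}$, put
$\Phi(a)=[H^{\otimes k}\oplus\CC^{e-1}]$. In all cases
$\rank\Phi(a)=(\rank a)\circ g$. Since $g$ is onto, $\Phi(a)$ is a bundle if and
only if $a$ is.

Bundles over $S^2$ are determined by their rank and first Chern class. So $\Phi$ is
additive on bundles, and hence preserves the order between them. If $a$ and $a'$
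are not both bundles, then $\Phi(a+a')$ and $\Phi(a)+\Phi(a')$ are not bundles and
have the same rank function. They are equal by Proposition \ref{pro:robert}. The
same proposition shows in this case that $a\le a'$ implies $\Phi(a)\le\Phi(a')$.

Let $a$ be the supremum of an increasing sequence $(a_j)$. If $a$ is a bundle,
then $a_j=a$ for large $j$. If it is not, then $\Phi(a)$ is not a bundle and has
the same rank function as $\sup_j\Phi(a_j)$. In both cases
$\Phi(a)=\sup_j\Phi(a_j)$.

Suppose that $a\ll a'$. If one of the two is a bundle, then so is its image, and
$\Phi(a)\le\Phi(a')$ implies $\Phi(a)\ll\Phi(a')$. If neither is a bundle, then
$\Phi(a)=g^*a\ll g^*a'=\Phi(a')$.

Thus $\Phi$ is a morphism, and it preserves the class of the unit. Compose it with
the morphism induced by $C(S^2)=A_1\subset A$. The composite sends the class of a
projection $p$ to the class of a projection whose $K_0$-class is $\alpha_n[p]$.
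\end{proof}

\end{document}
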